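\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Noise Stability and Periodic Half Spaces:\\ the Khot--Moshkovitz Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
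Khot and Moshkovitz asked whether the periodic half-spaces $\sgn\sin(\pi\sum_i \pm x_i)$ are the most noise stable odd functions $f:\R^n\to\{-1,1\}$ with $f(x+e_i)=-f(x)$, and whether every nearly optimal function is correlated with one of them. We answer both questions.

For the uniform measure, periodic half-spaces are the unique optimizers in every dimension and at every noise rate. At noise variance of order $1/n$, a function within $\eps$ of the optimum is $O(\sqrt{n\eps})$-close to a periodic half-space. This is sharp: a function within $O(1/n)$ of the optimum can be orthogonal to all of them. There is nevertheless a dimension-free characterization: a function is nearly optimal if and only if its random shifts and scalings are close to periodic half-spaces.

For the Gaussian measure and correlation at least $1/2$, periodic half-spaces are optimal up to a relative error of $2\cdot 10^{-6}$, but they are not optimal in any dimension $n\ge3$. We determine the true optimum as $n\to\infty$, uniformly in the noise rate. It is attained asymptotically by a periodic half-space written in an explicit nonlinear coordinate.
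\end{abstract}

\section{Introduction}

Borell's theorem~\cite{Borell} says that half-spaces are the most noise stable sets of a given Gaussian measure. In their work on Unique Games, Khot and Moshkovitz~\cite{KM14,KM16} were led to a periodic version of this statement, for odd functions that change sign under translation by each standard basis vector. They asked whether periodic half-spaces are the most stable such functions, and whether every function that is almost as stable is correlated with a periodic half-space.

Mossel and Neeman~\cite{MN} studied the second question with the periodicity removed. They found that a noise stable function need not be correlated with a half-space, although its random shifts and scalings are. Heilman~\cite{Heilman} studied the first question in the limit of vanishing noise, where it concerns surface area. Here we treat the periodic problem itself, at positive noise.

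The problem can be posed for the uniform measure on a period or for the Gaussian measure. We describe the two settings in turn, and then discuss the background.

\subsection{The uniform setting}

Let $\calF_n$ be the set of measurable $f:\R^n\to\{-1,1\}$ such that
\[
 f(x+e_i)=-f(x)\qquad (i=1,\dots,n).
\]
We identify functions that agree almost everywhere. Khot and Moshkovitz also require $f$ to be odd. Our inequalities do not need this, and all our examples satisfy it. Let $\sq(u)=\sgn\sin(\pi u)$. A \emph{periodic half-space} is a function
\[
 h_{\sigma,b}(x)=\sq(\inr{\sigma}{x}+b),\qquad \sigma\in\{-1,1\}^n,\ b\in\R,
\]
and $\calH_n\subset\calF_n$ denotes the set of these functions.

Let $X$ be uniform on $(\R/2\Z)^n$, and let $G\sim\gamma_n$ be an independent standard Gaussian vector. Maximizing noise stability is the same as minimizing the \emph{noise sensitivity}
\[
 \Sens_t(f)=\Pr\big(f(X)\ne f(X+\sqrt t\,G)\big).
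\]
Every periodic half-space has $\Sens_t(h)=\Lambda(nt)$, where
\[
 \Lambda(s)=\E\dist(\sqrt s\,G_1,2\Z)=\frac12-\frac4{\pi^2}\sum_{j\ge1\text{ odd}}\frac{e^{-\pi^2j^2s/2}}{j^2}.
\]
The function $\Lambda$ is increasing and concave. It tends to $\frac12$ at infinity, and $\Lambda(s)\sim\sqrt{2s/\pi}$ as $s\to0$. So the natural scale for the noise is $t=s/n$.

Our main theorem answers the first question.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $t>0$ and $f\in\calF_n$, we have $\Sens_t(f)\ge\Lambda(nt)$. Equality holds if and only if $f$ is a periodic half-space.
\end{theorem}

The answer to the second question depends on how close to optimal $f$ is, and it changes when the deficit has order $1/n$. Throughout, $C_s$ and $c_s$ are positive constants that depend only on $s$.

\begin{theorem}\label{thm:stability}
If $f\in\calF_n$ and $\Sens_{s/n}(f)\le\Lambda(s)+\eps$, then some $h\in\calH_n$ satisfies $\Pr(f(X)\ne h(X))\le C_s\sqrt{n\eps}$.
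\end{theorem}

\begin{proposition}\label{prop:example}
For all $n\ge2$ and $0<a\le1$ there is an odd $f_a\in\calF_n$ with
\[
 \Sens_{s/n}(f_a)\le\Lambda(s)+C_s\frac{a^2}n\qquad\text{and}\qquad \min_{h\in\calH_n}\Pr(f_a(X)\ne h(X))=\frac a2 .
\]
In particular, $f_1$ is orthogonal to every periodic half-space.
\end{proposition}

To get a statement that does not depend on the dimension, we shift and scale as in~\cite{MN}. For $r>0$ and $y\in\R^n$ define
\[
 f_{r,y}(x)=f\big(y+\sqrt{r/n}\,x\big),\qquad d_r(f,y)=\min_{h\in\calH_n}\gamma_n\{f_{r,y}\ne h_{r,y}\}.
\]
When $r$ is large, the function $h_{r,y}$ goes through many periods in the bulk of $\gamma_n$. Thus $d_r$ tests the spacing of the boundaries of $f$ as well as their direction.

\begin{theorem}\label{thm:local}
Fix $s>0$. A sequence $f^{(l)}\in\calF_{n_l}$ satisfies $\Sens_{s/n_l}(f^{(l)})\to\Lambda(s)$ if and only if $\E\, d_r(f^{(l)},X)\to0$ for every $r>0$.
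\end{theorem}

\subsection{The Gaussian setting}

Now let $X$ and $X'$ be standard Gaussian vectors with correlation $\rho\in[0,1)$, and put
\[
 \Sens^\gamma_\rho(f)=\Pr(f(X)\ne f(X')).
\]
The Khot--Moshkovitz conjecture, as stated in~\cite[Conjecture 1.8]{Heilman}, is that for $\frac12<\rho<1$ the functions $h_{\sigma,0}$ minimize $\Sens^\gamma_\rho$ among odd $f\in\calF_n$. It is very nearly true, but it is false.

\begin{theorem}\label{thm:gauss-finite}
Let $\frac12\le\rho<1$ and $\sigma\in\{-1,1\}^n$.
\begin{enumerate}
\item[(a)] Every $f\in\calF_n$ satisfies $\Sens^\gamma_\rho(f)\ge(1-2\cdot10^{-6})\Sens^\gamma_\rho(h_{\sigma,0})$.
\item[(b)] If $n\ge3$, then some odd $f\in\calF_n$ satisfies $\Sens^\gamma_\rho(f)<\Sens^\gamma_\rho(h_{\sigma,0})$.
\end{enumerate}
\end{theorem}

The conjecture is repaired by a change of variable. Let $w$ be the density of a standard Gaussian modulo $1$, and set
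\[
 \kappa=\Big(\int_0^1\frac{du}{w(u)}\Big)^{-1},\qquad \psi(x)=\kappa\int_0^x\frac{du}{w(u)},\qquad f^*_n(x)=\sq\Big(\sum_{i=1}^n\psi(x_i)\Big).
\]
The function $\psi$ is odd and $\psi(x+1)=\psi(x)+1$, so $f_n^*$ is an odd element of $\calF_n$. Jensen's inequality gives $\kappa<1$. In fact $1-\kappa\approx2e^{-4\pi^2}\approx1.4\cdot10^{-17}$.

\begin{theorem}\label{thm:gauss}
As $n\to\infty$, uniformly in $\rho\in[0,1)$,
\[
 \inf_{f\in\calF_n}\Sens^\gamma_\rho(f)=(1+o(1))\,\Lambda\big(2\kappa n(1-\rho)\big)=(1+o(1))\Sens^\gamma_\rho(f_n^*).
\]
On the other hand, $\sup_{h\in\calH_n}|\E[f_n^*(X)h(X)]|\to0$.
\end{theorem}

So in Gaussian space both questions, read literally, have negative answers. Correlation reappears after a random shift and scaling, and under a much weaker hypothesis than near-optimality.

\begin{proposition}\label{prop:correlation}
Let $0<r\le n/2$, $\rho=1-r/n$ and $Y\sim\mathcal N(0,\rho I_n)$. For every $f\in\calF_n$,
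\[
 \E\max_{h\in\calH_n}\Cov_{\gamma_n}(f_{r,Y},h_{r,Y})\ge 3r\big(1-2\Sens^\gamma_\rho(f)\big)-8re^{-1/(8r)}.
\]
\end{proposition}

Suppose that $\Sens^\gamma_{1-r_0/n}(f)\le\frac12-\eps$. Since $\Sens_\rho^\gamma$ decreases in $\rho$, a small enough $r$ bounds the right hand side below by a positive constant depending only on $r_0$ and $\eps$.

\subsection{Motivation and earlier work}

\begin{itemize}
\item Periodic half-spaces are the codewords of the ``real code'' of~\cite{KM14,KM16}, and noise sensitivity is the rejection probability of its two-query test. Our results describe the functions that pass this test best. We make no claim about the soundness of the reduction proposed there. A proof of the Unique Games Conjecture has recently been announced~\cite{UG}; we do not use it.

\item The closest earlier work is Heilman's~\cite{Heilman}. By projecting the boundary onto the facets of the cube, he proved that periodic half-spaces minimize surface area for the uniform measure, and that they minimize Gaussian surface area up to a factor $1-6\cdot10^{-9}$. His consequences for noise stability have error terms that depend on the set, so they give no bound at a fixed noise rate. Theorem~\ref{thm:gauss} also identifies the asymptotically correct factor for Gaussian surface area, which is $\sqrt\kappa$; see the end of Section~\ref{sec:gauss-proof}. We do not determine the exact Gaussian minimizer in a fixed dimension.

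\item The problem is a continuous form of the repeated odd cycle game, which was studied by Feige, Kindler and O'Donnell~\cite{FKO} and is Raz's counterexample to strong parallel repetition~\cite{Raz}. Our method gives the exact classical value of the XOR of any number of copies of this game (Proposition~\ref{prop:cycle}).
\end{itemize}

Two observations drive the proofs. The first is that noise of variance $t$ in all coordinates causes at least as much disagreement as noise of variance $nt$ in one random coordinate, and that periodic half-spaces give equality. The second, used for Theorem~\ref{thm:stability}, is that the condition ``being a multiple of $e^{\ii\pi u}$ or of $e^{-\ii\pi u}$'' implies a \emph{linear} condition on the square of a function. Errors in linear conditions add up over the coordinates without further loss.

\section{The uniform case}

In this section, norms and inner products of functions refer to the uniform measure on $(\R/2\Z)^n$. Write $H_tf(x)=\E f(x+\sqrt t\,G)$. Each $f\in\calF_n$ has a Fourier expansion $f(x)=\sum_k\hat f(k)e^{\ii\pi\inr kx}$, in which every coordinate of $k$ is odd. The operator $H_t$ multiplies $\hat f(k)$ by $e^{-\pi^2t|k|^2/2}$.

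Let $K$ be the random vector with $\Pr(K=k)=|\hat f(k)|^2$, and let $I$ be an independent uniform element of $\{1,\dots,n\}$. Given $s>0$, put
\[
 \xi_i=e^{-\pi^2sK_i^2/4},\qquad \xi=\Big(\prod_{i=1}^n\xi_i\Big)^{1/n},\qquad Z_i(x)=\frac\pi2\sum_{k:\,k_i=1}\hat f(k)e^{\ii\pi\inr kx}.
\]
The restriction $f^{i,x}(u)=f(x+ue_i)$ belongs to $\calF_1$, and $Z_i(x)$ is $\frac\pi2$ times its first Fourier coefficient. Since $\int_0^1\sin\pi u\,du=2/\pi$, we have $|Z_i|\le1$. All the results of this section for $\calF_n$ rest on the following estimate.

\begin{theorem}\label{thm:deficit}
For every $f\in\calF_n$ and $s>0$,
\[
 \Sens_{s/n}(f)-\Lambda(s)\ge\frac12\E(\xi_I-\xi)^2+c_s\,\E\big[1-|Z_I(X)|^2\big].
\]
\end{theorem}

Both terms on the right are non-negative, so this proves the inequality in Theorem~\ref{thm:main}. The equality case is Theorem~\ref{thm:stability} with $\eps=0$.

\subsection{An example}

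\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\zeta$ be the triangle wave with $\zeta(u)=8u$ for $|u|\le\frac18$ and $\zeta(u+\frac14)=-\zeta(u)$. It is odd, it has period $\frac12$, and $\zeta(X_1)$ is uniform on $[-1,1]$. Define
\[
 f_a(x)=\sq\big(x_1+\dots+x_n+a\zeta(x_1)\big).
\]
Write $\tau(u)=\dist(u,2\Z)$ and $t=s/n$. Averaging over $X_2$ gives
\[
 \Sens_t(f_a)=\E\,\tau\Big(\sqrt t\sum_iG_i+aV\Big)=\E\,(H_{s-t}\tau)(\sqrt t\,G_1+aV),
\]
where $V=\zeta(X_1+\sqrt t\,G_1)-\zeta(X_1)$. We have $\E[V\mid G_1]=0$ and $\E V^2\le64t$. Also $|(H_{s-t}\tau)''|\le C_s$, because $s-t\ge s/2$. Taylor's theorem now gives $\Sens_t(f_a)\le\Lambda(s)+C_sa^2/n$.

Next, fix $h=h_{\sigma,b}$. If $\sigma_2,\dots,\sigma_n$ are not all equal, then $f_a$ and $h$ have disjoint Fourier supports, so $\Pr(f_a\ne h)=\frac12$. Otherwise we may assume that they all equal $1$, since $h_{-\sigma,b}=h_{\sigma,1-b}$. Then
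\[
 \Pr(f_a\ne h)=\E\,\tau\big(a\zeta(X_1)+(1-\sigma_1)X_1-b\big).
\]
If $\sigma_1=-1$, replacing $X_1$ by $X_1+\frac12$ turns $\tau$ into $1-\tau$, so the expectation is $\frac12$. If $\sigma_1=1$, it is the average of $\tau$ over an interval of length $2a$. The least such average is $a/2$. The last assertion holds because $\calH_n$ is closed under negation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deficit}}

We start in one dimension. There the optimality of $\sq$ follows from rearrangement on the circle~\cite{BT}, but a direct argument gives a remainder term. Let $p_s$ be the density of $\sqrt s\,G_1$ modulo $2$. With $q=e^{-\pi^2s/2}$, Jacobi's triple product formula reads
\begin{equation}\label{eq:jacobi}
 p_s(u)=\frac12\prod_{m\ge1}(1-q^{2m})(1+2q^{2m-1}\cos\pi u+q^{4m-2}).
\end{equation}
Logarithmic differentiation shows that $-p_s'(u)\ge c_s\sin\pi u$ on $[0,1]$.

\begin{lemma}\label{lem:one-dim}
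For $g\in\calF_1$, we have $\Sens_s(g)-\Lambda(s)\ge c_s\big(1-\frac{\pi^2}4|\hat g(1)|^2\big)\ge0$.
\end{lemma}

\begin{proof}
Let $d(u)=\Pr(g(X)\ne g(X+u))$ and $B(u)=\int_0^ud(v)\,dv$. The function $d$ is continuous, even and subadditive. It satisfies $d(1-u)=1-d(u)$, so $B(1)=\frac12$. Integrating $d(u)\le d(v)+d(u-v)$ over $v\in[0,u]$ gives $uB'(u)\le2B(u)$. Hence $B(u)/u^2$ is non-increasing. Therefore $\Delta(u)=B(u)-u^2/2$ is non-negative on $[0,1]$ and vanishes at both endpoints.

We have $\Sens_s(g)=2\int_0^1d(u)p_s(u)\,du$ and $|\hat g(1)|^2=\int_0^1(1-2d(u))\cos\pi u\,du$. For $g=\sq$, $d(u)=u$ on $[0,1]$. Subtracting and integrating by parts,
\[
 \Sens_s(g)-\Lambda(s)=-2\int_0^1\Delta\,p_s'\,du,\qquad \frac4{\pi^2}-|\hat g(1)|^2=2\pi\int_0^1\Delta\sin\pi u\,du .
\]
The lemma follows from the bound on $-p_s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
By Parseval's identity,
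\[
 1-2\Sens_{s/n}(f)=\E\,\xi^2\qquad\text{and}\qquad 1-2\,\E\Sens_s(f^{I,X})=\E\,\xi_I^2 .
\]
Therefore
\[
 \Sens_{s/n}(f)-\Lambda(s)=\frac12\E[\xi_I^2-\xi^2]+\E\big[\Sens_s(f^{I,X})-\Lambda(s)\big].
\]
The arithmetic-geometric mean inequality says that $\E[\xi_I\mid K]\ge\xi$. It follows that $\E(\xi_I-\xi)^2\le\E[\xi_I^2-\xi^2]$. Lemma~\ref{lem:one-dim} bounds the second term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

We will show that some $Z_i$ is close to a single character. The following lemma is the main step. As in the analysis of linearity testing~\cite{BCHKS}, its proof ends with a lower bound on a sum of fourth powers of Fourier coefficients.

\begin{lemma}\label{lem:square}
Let $Z:\R^n\to\mathbb C$ satisfy $|Z|\le1$ and $Z(x+e_j)=-Z(x)$ for all $j$. Put
\[
 \alpha=\E[1-|Z|^2],\qquad \beta_j=\sum_{k:\,|k_j|\ne1}|\hat Z(k)|^2,\qquad \delta=\sum_{j=1}^n(\alpha+\beta_j).
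\]
Then $|\hat Z(\sigma)|\ge1-C\delta$ for some $\sigma\in\{-1,1\}^n$, where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Fix $j$, and let $S=Ae^{\ii\pi x_j}+Be^{-\ii\pi x_j}$ be the part of $Z$ with $|k_j|=1$. Here $A$ and $B$ do not depend on $x_j$, and $|S|\le2$. Both $\|Z^2-S^2\|_2$ and $\big\||Z|^2-|S|^2\big\|_2$ are therefore at most $3\sqrt{\beta_j}$. Since $A\bar B$ is the coefficient of $e^{2\pi\ii x_j}$ in $|S|^2-1$,
\[
 \|AB\|_2\le\big\||S|^2-1\big\|_2\le\sqrt\alpha+3\sqrt{\beta_j}.
\]
All frequencies of $S^2-2AB$ have $k_j=\pm2$. So the Fourier weight of $Z^2$ on $\{k_j\ne\pm2\}$ is at most $C(\alpha+\beta_j)$.

On $\Z^n$-periodic functions, let $\Pi$ be the orthogonal projection onto the frequencies with $k_j\equiv2\pmod4$ for all $j$. It is the product of the operators $F\mapsto\frac12(F-F(\cdot+e_j/2))$. Hence $W=\Pi(Z^2)$ satisfies $|W|\le1$. Summing the previous bound over $j$ gives
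\[
 \|Z^2-W\|_2^2\le C\delta,\qquad\text{and so}\qquad \|W\|_2^2\ge1-C\delta .
\]

Now write $Z=P+R$, where $P$ is the part of $Z$ with frequencies in $\{-1,1\}^n$. Then $\inr RZ=\|R\|_2^2\le\delta$, and
\[
 \inr{P^2}W=\|W\|_2^2-2\inr R{\bar ZW}+\inr{R^2}W .
\]
The last term is at most $\delta$ in absolute value. For the middle term, note that $\bar ZW-Z=\bar Z(W-Z^2)+Z(|Z|^2-1)$ has norm at most $C\sqrt\delta$. Hence $|\inr R{\bar ZW}|\le C\delta$. We conclude that $\|\Pi(P^2)\|_2\ge|\inr{P^2}W|\ge1-C\delta$.

Finally, if $\sigma,\sigma'\in\{-1,1\}^n$ and no coordinate of $\sigma+\sigma'$ vanishes, then $\sigma=\sigma'$. Thus $\Pi(P^2)=\sum_\sigma\hat Z(\sigma)^2e^{2\pi\ii\inr\sigma x}$, and
\[
 \|\Pi(P^2)\|_2^2=\sum_\sigma|\hat Z(\sigma)|^4\le\max_\sigma|\hat Z(\sigma)|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $K_i=1$ and $|K_j|\ne1$, then $\xi_i-\xi_j\ge c_s$. Theorem~\ref{thm:deficit} therefore gives
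\[
 \frac1{n^2}\sum_{i,j}\Big(\E[1-|Z_i|^2]+\Pr(K_i=1,\ |K_j|\ne1)\Big)\le C_s\eps .
\]
So for some $i$, Lemma~\ref{lem:square} applies to $Z_i$ with $\delta\le C_sn\eps$. It yields $\sigma$ with $|\hat f(\sigma)|\ge\frac2\pi-C_sn\eps$. Choose $b$ such that $\phi(x)=\sin\pi(\inr\sigma x+b)$ satisfies $\E[f\phi]=|\hat f(\sigma)|$. Let $h=\sgn\phi=h_{\sigma,b}$ and $p=\Pr(f\ne h)$. Then
\[
 C_sn\eps\ge\E[(h-f)\phi]=2\,\E\big[|\phi|1_{\{f\ne h\}}\big]\ge2\int_0^p\sin\frac{\pi u}2\,du\ge p^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

We drop the index $l$ and first assume that $\Sens_{s/n}(f)\to\Lambda(s)$. The plan is to extract from $f$ a smooth function $g$ with nearly the same sign, and to show that $g$ nearly solves the equation of a harmonic oscillator along a random line.

Let $D=\nabla/(\pi\sqrt n)$ and $L=-\sum_iD_i^2$. For tensors, $|\cdot|$ denotes the Hilbert--Schmidt norm. We write $F\approx F'$ if $\E|F-F'|^2\to0$ along the sequence.

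\begin{lemma}\label{lem:g}
There are smooth real functions $g$ and measurable functions $\theta$ and $\sigma$ on $(\R/2\Z)^n$, with $\theta\in[-\frac\pi2,\frac\pi2]$ and $\sigma\in\{-1,1\}^n$, such that the following hold for $\nu=\sigma/\sqrt n$.
\begin{enumerate}
\item[(i)] For each $d\ge0$, $|D^dg|$ is bounded by a constant depending only on $d$.
\item[(ii)] $\E|D^2g|^2\to\frac12$, $Lg\approx g$ and $DLg\approx Dg$.
\item[(iii)] $g\approx\sin\theta$ and $Dg\approx(\cos\theta)\nu$.
\item[(iv)] The law of $\theta(X)$ tends to the uniform law, and $\Pr(f\ne\sgn g)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum j^{-2}<\infty$, the M\"untz--Sz\'asz theorem~\cite[Theorem 15.26]{Rudin} says that $z$ is not in the closed span of $1,z^9,z^{25},z^{49},\dots$ in $C[0,e^{-\pi^2/2}]$. So there is a finite signed measure $\mu$ on this interval such that $m(\lambda)=\int z^\lambda\,d\mu(z)$ satisfies
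\[
 m(1)=\frac\pi4,\qquad m(j^2)=0\quad\text{for odd }j\ge3 .
\]
On $[1,\infty)$ the function $m$ is continuous and decays exponentially. Define $g$ by $\hat g(k)=m(|k|^2/n)\hat f(k)$. This is an integral against $\mu$ of functions $H_{r/n}f$ with $r\ge1$. Bessel's inequality for the Hermite expansion of $f(x+\sqrt t\,\cdot)$ gives $t^d|\nabla^dH_tf(x)|^2\le d!$, and (i) follows.

Let $N=|K|^2/n=\E[K_I^2\mid K]$, so that $\xi=e^{-\pi^2sN/4}$. By Theorem~\ref{thm:deficit}, $\xi_I\approx\xi$ and $|Z_I|\approx1$. The first statement implies that
\begin{equation}\label{eq:transfer}
 \phi(N)\approx\phi(K_I^2)\quad\text{for every continuous $\phi$ on $[1,\infty)$ that vanishes at infinity.}
\end{equation}
The second implies that $\Pr(|K_I|=1)\to8/\pi^2$. Taking $\phi(\lambda)=\lambda^2m(\lambda)^2$ and $\phi(\lambda)=\lambda(\lambda-1)^2m(\lambda)^2$ proves (ii). Taking $\phi=m$ shows that $\E[fg]\to2/\pi$.

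The Fourier coefficients of $\operatorname{Re}Z_i$ are $m(k_i^2)\hat f(k)$, and $\partial_i\operatorname{Re}Z_i=-\pi\operatorname{Im}Z_i$. Treating the cases $|K_I|=1$ and $|K_I|\ge3$ separately, we get
\begin{align*}
 \E\big|g-\ii\,\partial_Ig/\pi-Z_I\big|^2&=\E\big[(1+K_I^2)(m(N)-m(K_I^2))^2\big]\\
 &\le2\,\E(m(N)-m(K_I^2))^2+\E\big[(K_I^2-1)m(N)^2\big].
\end{align*}
The last term equals $\E[(N-1)m(N)^2]$, so both terms tend to zero by~\eqref{eq:transfer}.

Since $Z_i(x+ue_i)=e^{\ii\pi u}Z_i(x)$, the law of $Z_I(X)$ is rotation invariant. Hence $g(X)$ converges in law to the sine of a uniform angle, and
\[
 \E\big|g^2+(\partial_Ig/\pi)^2-1\big|\to0 .
\]
Let $\theta$ be the arcsine of $g$ truncated to $[-1,1]$, and let $\sigma_i=\sgn\partial_ig$, with $\sgn0=1$. Then
\[
 |Dg-(\cos\theta)\nu|^2=\frac1n\sum_i\big(|\partial_ig|/\pi-\cos\theta\big)^2\le\frac1n\sum_i\big|(\partial_ig/\pi)^2+g^2-1\big|.
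\]
This proves (iii) and the first part of (iv). Finally, $\E[|g|-fg]\to0$, and the limiting law of $g$ has no atom at zero. This proves the second part of (iv).
\end{proof}

Next we show that the direction $\pm\nu$ varies slowly. As a smooth substitute for $\nu\otimes\nu$ we use
\[
 M=Dg\otimes Dg-g\,D^2g .
\]

\begin{lemma}\label{lem:M}
Each of the tensors $D^2g+gM$, $M-\nu\otimes\nu$ and $DM$ is $\approx0$. So is each of their traces over a pair of indices.
\end{lemma}

\begin{proof}
We use two rules. First, if $F\approx0$ and $D^2F$ is uniformly bounded, then $DF\approx0$. This holds because $\|DF\|_2^2\le\|F\|_2\|D^2F\|_2$. Second, if $F$ is uniformly bounded and $(\cos\theta)F\approx0$, then $F\approx0$. This follows from Lemma~\ref{lem:g}(iv). All the bounds that we need come from Lemma~\ref{lem:g}(i).

The first rule, applied to $|Dg|^2+g^2-1$, gives $D^2g\,Dg+g\,Dg\approx0$. The second rule then gives $D^2g\,\nu\approx-(\sin\theta)\nu$. This accounts for the whole norm of the Hessian:
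\[
 \E|D^2g+(\sin\theta)\nu\otimes\nu|^2=\E|D^2g|^2-\E\sin^2\theta+o(1)\to0 .
\]
Consequently $M\approx\nu\otimes\nu$ and $D^2g+gM\approx0$. Also $(1-g^2)M-Dg\otimes Dg\approx0$, and the first rule gives
\[
 (1-g^2)DM\approx2g\,Dg\otimes M+D(Dg\otimes Dg).
\]
The two terms on the right are $\approx\pm2\sin\theta\cos\theta\,\nu^{\otimes3}$, with opposite signs. Two applications of the second rule give $DM\approx0$.

For the traces, direct computation shows that
\[
 \tr M=|Dg|^2+g^2+g(Lg-g),\qquad \sum_iD_iM_{ij}=g\,D_j(Lg-g)-(Lg-g)D_jg .
\]
By Lemma~\ref{lem:g}(ii), $\tr M\approx1$, $D\tr M\approx0$, and the vector $(\sum_iD_iM_{ij})_j$ is $\approx0$. Finally, $\tr(D^2g+gM)=g\tr M-Lg\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume that $\Sens_{s/n}(f)\to\Lambda(s)$. Put
\[
 X_u=X+\frac{uG}{\pi\sqrt n},\qquad \phi(u)=g(X_u),\qquad q(u)=M(X_u)[G,G],\qquad \omega=\inr{\nu(X)}G .
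\]
For each $u$, the point $X_u$ is uniform and independent of $G$. If $T$ is a fixed tensor of order two or three, Wick's formula bounds $\E\,T[G,\dots,G]^2$ by a universal constant times the sum of the squared norms of $T$ and of its traces. So Lemma~\ref{lem:M} gives, uniformly in $u$,
\[
 \phi''(u)+q(u)\phi(u)\approx0,\qquad q'(u)\approx0,\qquad q(0)\approx\omega^2 .
\]
Since $\phi$ is bounded, $\phi''+\omega^2\phi\approx0$ uniformly on bounded intervals. Let $z(u)=\phi(u)-\sin(\theta(X)+\omega u)$. By Lemma~\ref{lem:g}(iii), $z(0)\approx0$ and $z'(0)\approx0$. Variation of constants gives
\[
 |z(u)|\le|z(0)|+u|z'(0)|+u\int_0^u|\phi''+\omega^2\phi|\approx0 .
\]
Take $u=\pi\sqrt r$. By Lemma~\ref{lem:g}(iv), with probability tending to one,
\[
 f\big(X+\sqrt{r/n}\,G\big)=\sgn\phi(u)=\sq\Big(\theta(X)/\pi+\inr{\sigma(X)}{\sqrt{r/n}\,G}\Big).
\]
For fixed $X$ the right hand side is $h_{r,X}(G)$ for some $h\in\calH_n$. Hence $\E\,d_r(f,X)\to0$.

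For the converse, take $r>s$ and let $G,G'\sim\gamma_n$ have correlation $1-s/(2r)$. Then $\Sens_{s/n}(f)=\Pr(f_{r,X}(G)\ne f_{r,X}(G'))$. For $h\in\calH_n$, the values $h_{r,y}(G)$ and $h_{r,y}(G')$ have the form $\sq(U\pm V/2)$. Here $V\sim\mathcal N(0,s)$, and $U$ is an independent Gaussian of variance $r-s/4$. As $r\to\infty$, the probability that these values differ tends to $\Lambda(s)$, uniformly in $n$, $h$ and $y$. Thus
\[
 |\Sens_{s/n}(f)-\Lambda(s)|\le2\,\E\,d_r(f,X)+o_r(1).
\]
Let $l\to\infty$, and then $r\to\infty$.
\end{proof}

\subsection{The odd cycle game}

Let $m\ge3$ be odd. Let $x$ be uniform in $(\Z/m\Z)^n$. Let $v_1,\dots,v_n$ be independent, equal to $0$ with probability $\frac12$ and to each of $\pm1$ with probability $\frac14$. In the XOR of $n$ odd cycle games, one player receives $x$ and the other receives $x+v$. Each answers with a sign, and they win if the product of the signs is $(-1)^{S_n}$, where $S_n=\sum_iv_i$.

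\begin{proposition}\label{prop:cycle}
The largest winning probability is $1-\frac1m\E\dist(S_n,2m\Z)$.
\end{proposition}

\begin{proof}
Lift both strategies to $(\Z/2m\Z)^n$ and multiply them by $(-1)^{\sum_ix_i}$. They become arbitrary $\pm1$-valued functions $f,f'$ that change sign under each translation $me_i$. The players win when $f(x)=f'(x+v)$. The characteristic function of $v_1$ is non-negative, so by the Cauchy--Schwarz inequality we may take $f=f'$. The arithmetic-geometric mean inequality applies as in Theorem~\ref{thm:deficit}. It bounds the losing probability below by the least value of $\E\,d(S_n)$, where $d(u)=\Pr(g(x_1)\ne g(x_1+u))$ and $g$ is a strategy for $n=1$.

Let $B(u)=\sum_{j=0}^ud(j)$. As in Lemma~\ref{lem:one-dim}, $(u+1)d(u)\le2B(u)$ and $B(m)=(m+1)/2$. So $B(u)/(u(u+1))$ is non-increasing, and $B(u)\ge\sum_{j\le u}j/m$ for $u\le m$. By induction on $n$, the law of $S_n$ modulo $2m$ is even and non-increasing on $\{0,\dots,m\}$. Summation by parts gives $\E\,d(S_n)\ge\frac1m\E\dist(S_n,2m\Z)$. The strategy $f(x)=(-1)^{\lfloor\sum_ix_i/m\rfloor}$ attains this bound.
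\end{proof}

\section{The Gaussian case}

In this section $X$ and $X'$ are $\rho$-correlated standard Gaussian vectors. Put $t=2(1-\rho)$ and $v=(1+\rho)/2$. Then $U=(X+X')/2$ and $V=X-X'$ are independent, with covariances $vI_n$ and $tI_n$. The density of $\mathcal N(0,v)$ modulo $1$ is
\[
 w_v(x)=1+2\sum_{k\ge1}e^{-2\pi^2vk^2}\cos2\pi kx ,
\]
and $w=w_1$. From this series,
\begin{equation}\label{eq:w}
 |w-1|\le6\cdot10^{-9},\qquad|w'|\le4\cdot10^{-8},\qquad|w_v-1|\le8\cdot10^{-7}\ \text{ for }v\ge\tfrac34 .
\end{equation}
These errors accumulate over the $n$ coordinates, so we cannot simply replace $\gamma_n$ by the uniform measure.

Let $\calL=\{g\in L_2(\gamma_1):g(x+1)=-g(x)\}$. Let $T$ be the compression of the Ornstein--Uhlenbeck operator to $\calL$, so that $\inr g{Th}=\E[g(X_1)\overline{h(X_1')}]$. Then $0\le T\le1$. Every $f\in\calF_n$ is a unit vector of $\calL^{\otimes n}$, and
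\[
 1-2\Sens^\gamma_\rho(f)=\inr f{T^{\otimes n}f}.
\]
For an operator $A$ on $\calL$, we write $A_i$ for $A$ acting on the $i$th factor. The function $u\mapsto|g(u+V_1/2)-g(u-V_1/2)|^2$ has period $1$, and so
\begin{equation}\label{eq:dirichlet}
 \inr g{(1-T)g}\ge(\min w_v)\,\calE_t(g),
\end{equation}
where
\[
 \calE_t(g)=\frac12\E\int_0^1|g(u+\sqrt t\,G_1)-g(u)|^2\,du=\sum_{k\text{ odd}}(1-e^{-\pi^2tk^2/2})|\hat g(k)|^2 .
\]

\subsection{Proof of Theorem~\ref{thm:gauss-finite}}

\begin{proof}[Proof of (a)]
The map $g\mapsto g\sqrt w$ identifies $\calL$ isometrically with the sign-alternating functions under the uniform measure. Through it, we regard $H_t$ as an operator on $\calL$. Since $t\le1$, we have $\calE_t(g)\ge\frac t2\int_0^1|g|^2$. The triangle inequality then gives
\[
 \calE_t(g\sqrt w)^{1/2}\le\big(\max\sqrt w+\max|(\sqrt w)'|\big)\,\calE_t(g)^{1/2}.
\]
Together with~\eqref{eq:w} and~\eqref{eq:dirichlet}, this shows that $1-T\ge(1-\eta)(1-H_t)$ for $\eta=9\cdot10^{-7}$. In other words, $T\le S:=\eta+(1-\eta)H_t$. Tensor powers preserve the order of positive operators. So the arithmetic-geometric mean inequality, applied to the commuting operators $S_i$, gives
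\[
 T^{\otimes n}\le S^{\otimes n}\le\frac1n\sum_iS_i^n .
\]
Here $S^n=\E H_{Nt}$, where $N$ is binomial with parameters $n$ and $1-\eta$. For $g\in\calF_1$, Lemma~\ref{lem:one-dim} gives
\[
 \inr g{(1-H_u)g}=\calE_u(g\sqrt w)\ge2(\min w)\Sens_u(g)\ge2(\min w)\Lambda(u).
\]
Apply this on each line parallel to an axis. By concavity, $\Lambda(Nt)\ge\frac Nn\Lambda(nt)$, and so
\[
 \Sens^\gamma_\rho(f)\ge(\min w)(1-\eta)\Lambda(nt)\ge(1-10^{-6})\Lambda(nt).
\]
On the other hand, conditioning on $V$ shows that
\[
 \Sens^\gamma_\rho(h_{\sigma,0})\le(\max w_{nv})\Lambda(nt)\le(1+10^{-6})\Lambda(nt).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
By symmetry, take $h(x)=\sq(\sum_ix_i)$. Let $F(x)=(T^{\otimes n}h)(x)\prod_iw(x_i)$. If all coordinates of $k$ are odd, then
\[
 \hat F(k)=\E\big[e^{-\ii\pi\inr kX}h(X')\big]=\sum_{j\text{ odd}}\frac2{\ii\pi j}\exp\Big(-\frac{\pi^2}2\Big(|k|^2-2\rho j\sum_ik_i+nj^2\Big)\Big).
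\]
The other coefficients vanish. The terms are absolutely summable over $(j,k)$, so $F$ is continuous. It is also odd.

It suffices to show that $F$ is not identically zero on the hyperplane $\sum_ix_i=0$. Indeed, $h$ changes sign across this hyperplane, so the symmetric periodic set $\{hF<0\}$ then has positive measure. Negating $h$ on this set gives an odd $f\in\calF_n$ with $\inr f{T^{\otimes n}h}>\inr h{T^{\otimes n}h}$. Since $T^{\otimes n}\ge0$, it follows that
\[
 \inr f{T^{\otimes n}f}\ge2\inr f{T^{\otimes n}h}-\inr h{T^{\otimes n}h}>\inr h{T^{\otimes n}h}.
\]

Substitute $x_n=-x_1-\dots-x_{n-1}$ in $F$. The coefficient of $e^{-2\pi\ii x_1}$ is then $\sum_{m\text{ odd}}\hat F(m-2,m,\dots,m)$. Put
\[
 \alpha=1-\rho,\qquad\beta=\frac2n,\qquad\Theta(u)=\sum_{l\in2\Z}e^{-\pi^2n(u+l)^2/2}.
\]
For this $k$, the quadratic form in the exponent equals $n(m-\rho j-\beta)^2+nj^2(1-\rho^2)+4-4/n$. Summing over $m$ and pairing $j$ with $-j$, we find that the coefficient is a non-zero multiple of
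\begin{equation}\label{eq:theta}
 \sum_{j\ge1\text{ odd}}\frac1je^{-\pi^2nj^2(1-\rho^2)/2}\big(\Theta(\alpha j-\beta)-\Theta(\alpha j+\beta)\big).
\end{equation}
The function $\Theta$ is proportional to~\eqref{eq:jacobi} with $q=e^{-1/(2n)}$. Also, $\cos\pi(u-\beta)-\cos\pi(u+\beta)=2\sin\pi u\sin\pi\beta$. Comparing the products factor by factor, we get for $0\le u\le1$ that
\[
 \Theta(u-\beta)-\Theta(u+\beta)\ge\frac{4q}{(1+q)^2}\sin(\pi u)\sin(\pi\beta)\,\Theta(u-\beta)\ge0 .
\]
We have $4q/(1+q)^2\ge\frac12$, $\sin\pi\alpha\ge2\alpha$ and $1-\rho^2\le\frac34$. Since $n\ge3$, we also have $\sin\pi\beta\ge2/n$ and $|\alpha-\beta|\le\frac23$. So the term $j=1$ of~\eqref{eq:theta} is at least $(2\alpha/n)e^{-\pi^2n}$.

A negative term must have $\alpha j>1$. Then $j\ge3$, $1/j<\alpha$ and $j^2(1-\rho^2)\ge j$. As $\Theta\le2$, the negative terms have total size at most $2\alpha\sum_{j\ge3}e^{-\pi^2nj/2}\le4\alpha e^{-3\pi^2n/2}$. Hence~\eqref{eq:theta} is positive.
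\end{proof}

\subsection{The example $f_n^*$}\label{sec:gauss-example}

We turn to Theorem~\ref{thm:gauss}. By passing to subsequences, it suffices to consider correlations $\rho_n$ such that $s_n=2n(1-\rho_n)$ converges to some $s\in[0,\infty]$.

Suppose that $\{f=1\}$ has a smooth boundary, and let $\Per(f)$ be the integral of the Gaussian density $\varphi_n$ over this boundary. We will use Ledoux's inequality~\cite{Ledoux}:
\begin{equation}\label{eq:ledoux}
 \Sens^\gamma_\rho(f)\le\sqrt{2/\pi}\,\arccos(\rho)\Per(f).
\end{equation}

\begin{proposition}\label{prop:upper}
We have $\Per(f_n^*)\le(1+o(1))\sqrt{\kappa n}$ and $\Sens^\gamma_{\rho_n}(f^*_n)\le(1+o(1))\Lambda(\kappa s_n)$. Moreover, $\sup_{h\in\calH_n}|\E[f_n^*h]|\to0$.
\end{proposition}

\begin{proof}
Let $\Psi(x)=\sum_i\psi(x_i)$, and note that $\E\,\psi'(X_1)^2=\kappa^2\int_0^1w^{-1}=\kappa$. By the Cauchy--Schwarz inequality,
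\[
 \Per(f_n^*)^2\le\int_{\{\Psi\in\Z\}}\frac{\varphi_n}{|\nabla\Psi|}\ \cdot\ \kappa\sum_i\int_{\{\Psi\in\Z\}}\frac{\kappa^{-1}\psi'(x_i)^2\varphi_n}{|\nabla\Psi|}.
\]
By the coarea formula, each integral is the value at $0$ of a convolution of $n$ probability densities on $\R/\Z$. At least $n-1$ of them equal the smooth positive density of $\psi(X_1)$ modulo $1$. So each integral tends to $1$, which proves the first claim.

For $s=0$, the second claim follows from the first and~\eqref{eq:ledoux}. For $s=\infty$, it follows from $\Sens^\gamma_\rho\le\frac12$. Suppose that $0<s<\infty$. The variables $\psi(X_i')-\psi(X_i)$ are independent and symmetric, with variance $(\kappa s+o(1))/n$ and fourth moment $O(n^{-2})$. Hence $\Psi(X')-\Psi(X)$ converges in law to $\mathcal N(0,\kappa s)$. For an integer $j\ne0$ and a real $y$,
\[
 \E\,e^{\ii\pi j\Psi(X)+\ii y(\Psi(X')-\Psi(X))}=\big(\E\,e^{\ii\pi j\psi(X_1)}+o(1)\big)^n\to0 .
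\]
So in the limit, $\Psi(X)$ is uniform modulo $2$ and independent of the increment. It follows that $\Sens^\gamma_{\rho_n}(f_n^*)\to\Lambda(\kappa s)$.

Finally, $\psi$ is not affine, so $|\E\,e^{\ii\pi(j\psi(X_1)\pm lX_1)}|<1$ for all integers $(j,l)\ne(0,0)$. For any choice of $\sigma$ and $b$ in each dimension, the pair $(\Psi(X),\inr\sigma X+b)$ therefore converges in law to a uniform point of $(\R/2\Z)^2$. This proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss-proof}

It remains to prove the lower bound. A direct reduction to one coordinate is no longer sharp, because a function of one variable can put its sign change where $w$ is smallest. We therefore replace the arithmetic-geometric mean inequality by a weighted tangent line inequality. The weights will average out by the law of large numbers.

Assume first that $0<s<\infty$. Let $B$ be the operator on $\calL$ of multiplication by $\psi'/w=\kappa/w^2$. This bounded function has Gaussian mean $1$. The functions $\chi_j=e^{\ii\pi j\psi}$, for odd $j$, form an orthonormal basis for the inner product
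\[
 (g,h)=\inr{g}{Bh}=\int_0^1g\bar h\,\psi'\,dx .
\]
Put $\lambda_j=\pi^2\kappa sj^2/2$, and define an operator $Q\ge0$ on $\calL$ by
\[
 \inr g{Qg}=\sum_je^{-\lambda_j}|(g,\chi_j)|^2 .
\]
If $g\in\calF_1$, then $g\circ\psi^{-1}\in\calF_1$, and Lemma~\ref{lem:one-dim} gives
\begin{equation}\label{eq:Q}
 \inr g{Qg}=1-2\Sens_{\kappa s}(g\circ\psi^{-1})\le1-2\Lambda(\kappa s).
\end{equation}
Finally, let $A=\min\{n(1-T),\sqrt n\}$, defined by functional calculus. Note that $T$ and $A$ depend on $n$, while $B$ and $Q$ do not. The compactness argument in the next lemma is of the kind used in~\cite{BBM}.

\begin{lemma}\label{lem:tangent}
Let $\eta>0$. If $n$ is large enough, then for all $a\ge0$,
\[
 e^{-a}\big((1+a)B-A\big)\le Q+\eta .
\]
\end{lemma}

\begin{proof}
Suppose not. Then along a subsequence there are $a_n\ge0$ and unit vectors $g_n$ with
\begin{equation}\label{eq:contra}
 e^{-a_n}\big((1+a_n)(g_n,g_n)-\inr{g_n}{Ag_n}\big)>\inr{g_n}{Qg_n}+\eta .
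\end{equation}
This forces $a_n$ and $\inr{g_n}{Ag_n}$ to be bounded. Let $\tilde g_n$ be the spectral projection of $g_n$ onto $\{n(1-T)\le\sqrt n\}$. Then $\|g_n-\tilde g_n\|^2=O(n^{-1/2})$ and
\[
 n\inr{\tilde g_n}{(1-T)\tilde g_n}\le\inr{g_n}{Ag_n}.
\]
By~\eqref{eq:dirichlet}, the Fourier weight of $\tilde g_n$ on $\{|k|\ge J\}$ is $O(1/\min\{J^2,n\})$. Passing to a further subsequence, we may assume that $g_n\to g$ in norm and that $a_n\to a$.

The function $\chi_j$ has bounded derivatives, so it lies in the domain of the Ornstein--Uhlenbeck generator. Thus $n(1-T)\chi_j$ converges in norm to the projection of $\frac s2(x\chi_j'-\chi_j'')$ onto $\calL$. This projection is $\lambda_jB\chi_j$. Indeed, $\chi_j'w=\ii\pi j\kappa\chi_j$, so its inner product with a smooth $u\in\calL$ is
\[
 \frac s2\int_0^1\chi_j'\bar u'w\,dx=\frac{\ii\pi j\kappa s}2\int_0^1\chi_j\bar u'\,dx=\lambda_j(\chi_j,u).
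\]
Let $h=\sum_{|j|\le J}(g,\chi_j)\chi_j$, and expand the inequality $n\inr{\tilde g_n-h}{(1-T)(\tilde g_n-h)}\ge0$. Letting $n\to\infty$ and then $J\to\infty$, we obtain
\[
 \liminf_n\inr{g_n}{Ag_n}\ge\sum_j\lambda_j|(g,\chi_j)|^2 .
\]
Now~\eqref{eq:contra} gives
\[
 \sum_j\big(e^{-a}(1+a-\lambda_j)-e^{-\lambda_j}\big)|(g,\chi_j)|^2\ge\eta .
\]
This is impossible, because $e^{-\lambda}$ lies above its tangent line at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $0<s<\infty$ and $f\in\calF_n$. Put $\bar A=\frac1n\sum_iA_i$ and $\bar B=\frac1n\sum_iB_i$. Since $0\le T\le e^{-A/n}$, we have $T^{\otimes n}\le e^{-\bar A}$.

The positive operator $a_i=\bar A-A_i/n$ acts only on the factors other than the $i$th. By the spectral theorem, we may substitute it for $a$ in Lemma~\ref{lem:tangent}. Using~\eqref{eq:Q} on each line in direction $e_i$, we get
\begin{equation}\label{eq:many}
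 \inr f{e^{-a_i}(1+a_i)B_if}-\inr f{e^{-a_i}A_if}\le1-2\Lambda(\kappa s)+\eta .
\end{equation}
We average this over $i$. The operators $a_i$ and $\bar A$ commute and differ by at most $n^{-1/2}$ in norm. The function $e^{-a}(1+a)$ is bounded and Lipschitz on $[0,\infty)$. So the average of the first term is
\[
 \inr{e^{-\bar A}(1+\bar A)f}{\bar Bf}+O(n^{-1/2}).
\]
Now $\bar B$ is multiplication by an average of $n$ independent bounded variables of mean $1$. Since $|f|=1$, it follows that $\|\bar Bf-f\|=O(n^{-1/2})$. For the second term,
\[
 \frac1n\sum_ie^{-a_i}A_i\le e^{1/\sqrt n}\bar Ae^{-\bar A}\le\bar Ae^{-\bar A}+O(n^{-1/2}).
\]
Thus~\eqref{eq:many} implies that, uniformly in $f$,
\[
 1-2\Sens^\gamma_{\rho_n}(f)\le\inr f{e^{-\bar A}f}\le1-2\Lambda(\kappa s)+\eta+O(n^{-1/2}).
\]
As $\eta$ is arbitrary, this proves the lower bound for $0<s<\infty$. The case $s=\infty$ follows because $\Sens_\rho^\gamma$ is decreasing in $\rho$.

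For $s=0$ we use the subadditivity observed by Kindler and O'Donnell~\cite{KO}:
\[
 \Sens^\gamma_{\cos m\theta}(f)\le m\Sens^\gamma_{\cos\theta}(f).
\]
This is a union bound along the points $X\cos j\theta+G\sin j\theta$, $0\le j\le m$. Fix $s_0>0$, and take $\cos\theta=\rho_n$ and $m=\lfloor\sqrt{s_0/s_n}\rfloor$. Then $2n(1-\cos m\theta)\to s_0$, so
\[
 \liminf_n\ \inf_{f\in\calF_n}\frac{\Sens^\gamma_{\rho_n}(f)}{\Lambda(\kappa s_n)}\ge\frac{\Lambda(\kappa s_0)}{\sqrt{2\kappa s_0/\pi}} .
\]
The right hand side tends to $1$ as $s_0\to0$. Together with Proposition~\ref{prop:upper}, this completes the proof.
\end{proof}

The case $s=0$ and~\eqref{eq:ledoux} show that $\Per(f)\ge(1-o(1))\sqrt{\kappa n}$ for all $f\in\calF_n$ with smooth boundary. By Proposition~\ref{prop:upper}, the least Gaussian surface area is therefore $(1+o(1))\sqrt{\kappa n}$. That of a periodic half-space is $(1+o(1))\sqrt n$.

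\subsection{Proof of Proposition~\ref{prop:correlation}}

As in~\cite{MN}, we first find a linear function that is correlated with $f_{r,y}$, and then pass to half-spaces by averaging. Periodicity lets us choose a linear function whose coefficients all have the same size.

\begin{proof}
Let $u=H_{r/n}f$, so that $\E\,u(Y)^2=1-2\Sens^\gamma_\rho(f)$. We have $u(y+e_i)=-u(y)$. So on any line in direction $e_i$, the integral of $|\partial_iu|$ over a unit interval is at least twice the maximum of $|u|$ on that line. Since $\min w_\rho\ge\frac34$ and $|u|\le1$,
\begin{equation}\label{eq:l1}
 \E\sum_i|\partial_iu(Y)|\ge\frac32n\,\E|u(Y)|\ge\frac32n\big(1-2\Sens^\gamma_\rho(f)\big).
\end{equation}
Fix $y$, let $\sigma_i=\sgn\partial_iu(y)\in\{-1,1\}$, and put $\ell=\sqrt{r/n}\,\inr\sigma G\sim\mathcal N(0,r)$. Gaussian integration by parts gives $\E[f_{r,y}(G)\ell]=\frac rn\sum_i|\partial_iu(y)|$.

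The function $\phi(z)=\int_{-1/2}^{1/2}\sq(z+b)\,db$ is odd and $2$-Lipschitz, and it equals $2z$ on $[-\frac12,\frac12]$. Hence
\[
 \E|\phi(\ell)-2\ell|\le4\,\E\big(|\ell|-\tfrac12\big)_+\le4\int_{1/2}^\infty e^{-z^2/(2r)}\,dz\le8re^{-1/(8r)}.
\]
The variable $\phi(\ell)$ has mean zero and is an average of variables $h_{r,y}(G)$ with $h\in\calH_n$. Therefore
\[
 \max_{h\in\calH_n}\Cov(f_{r,y},h_{r,y})\ge\E[f_{r,y}(G)\phi(\ell)]\ge\frac{2r}n\sum_i|\partial_iu(y)|-8re^{-1/(8r)}.
\]
Take $y=Y$ and apply~\eqref{eq:l1}.
\end{proof}

\end{document}
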